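\documentclass[aps,onecolumn,amssymb,amsmath]{revtex4-2}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Dynamical Quantum Phase Transitions in the Transverse Field Ising Model\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driving the transverse field Ising chain across its quantum critical point makes the rate function of the return probability non-analytic at critical times. The derivation uses free fermions, which are not available in higher dimensions. We prove that such dynamical phase transitions occur in every dimension and for every final field in the paramagnetic phase, however close to the critical point. We treat two protocols. For a quench from the polarized state, postselected on a low but non-zero energy density, the rate function has true cusps and approaches the universal form $A(1-|\cos mt|)$, where $m$ is the mass gap. The exchange of symmetry broken sectors behind these cusps disappears below the equilibrium critical field. For a unitary ramp of the field on a sparse sublattice, starting from a ferromagnetic ground state, the transitions occur without postselection, at an asymptotic rate of at least $m/\pi$.
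\end{abstract}

\maketitle

Much of what is known with certainty about equilibrium phase transitions does not come from exact solutions. The three dimensional Ising model is unsolved, yet correlation inequalities control its whole high temperature phase. These inequalities rely on positive statistical weights. Real time quantum evolution has complex weights, and far less can be proved about it.

A prominent example is the dynamical phase transition introduced by Heyl, Polkovnikov and Kehrein \cite{HPK}. They studied the return amplitude
\beq
G(t)=\langle\Psi_i|e^{-iHt}|\Psi_i\rangle
\eeq
of the transverse field Ising chain. After a quench or ramp across the quantum critical point, lines of Fisher zeroes cut the time axis and the rate function of $|G|^2$ becomes non-analytic. For slow ramps the critical times are $(n+\frac12)\pi/m$, with $m$ the mass gap. Signatures of such transitions have been seen with trapped ions \cite{Jurcevic}; Ref.~\cite{Review} is a review.

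Exact results have since been obtained for other free fermion models \cite{Free}, for Bethe ansatz chains \cite{Piroli}, and for evolution with a classical Ising Hamiltonian \cite{Heyl15}. For non-integrable models there is numerical and perturbative evidence \cite{Nonint}. There is also a physical picture for symmetry broken initial states, in which two magnetization sectors exchange dominance \cite{HPK,Heyl14}. For general local Hamiltonians and product states, cluster expansions exclude a transition at short times \cite{WA}. The relation to equilibrium is delicate: it fails for some chains \cite{AS}, and simulations of sudden quenches in the two dimensional Ising model find cusps inside the ordered phase \cite{Hashizume}. We know of no proof of dynamical phase transitions that covers an entire phase of a non-integrable short-range model.

In this paper we give such a proof for
\beq
H=-\frac12\sum_{\langle xy\rangle}\sigma^z_x\sigma^z_y-\frac g2\sum_x\sigma^x_x
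\label{H}
\eeq
on a $d$-dimensional cubic lattice with $N=L^d$ sites. No expansion in $g$ or $1/g$ is used. The equilibrium transition of (\ref{H}) is known to be sharp \cite{BG,CI}. There is a $g_c\in(0,\infty)$ such that the spontaneous magnetization $M(g)$ is positive for $g<g_c$. For $g>g_c$ the ground state correlation function $\cC(x,s)=\langle\sigma^z_0(0)\sigma^z_x(s)\rangle$ decays exponentially in space and imaginary time. We take $\cC$ to be the limit over open boxes and define the mass gap by
\beq
m=-\lim_{s\to\infty}\frac1s\ln\cC(0,s),\qquad 0<m<\infty .
\label{mass}
\eeq
For $d=1$ one has $g_c=1$ and $m=g-1$.

We first consider a quench from zero field, with periodic boundary conditions. The initial ground states are the polarized states $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$. They give two boundary partition functions and free energy densities,
\beq
Z_+(z)=\langle{\Uparrow}|e^{-zH}|{\Uparrow}\rangle,\qquad
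Z_-(z)=\langle{\Downarrow}|e^{-zH}|{\Uparrow}\rangle,\qquad
f_\pm(z)=-\lim_{L\to\infty}\frac1N\ln Z_\pm(z).
\eeq
As proposed in Ref.~\cite{HPK}, complex times $z=R+it$ are reached by postselection, that is by weighting each outcome of energy $E$ with $e^{-RE}$. This amounts to using the normalized states $|\Psi_+\rangle\propto e^{-RH/2}|{\Uparrow}\rangle$ and $|\Psi_-\rangle\propto e^{-RH/2}|{\Downarrow}\rangle$. For any such pair of symmetry related states we define \cite{HPK,Heyl14}
\beq
G_\pm(t)=\langle\Psi_\pm|e^{-iHt}|\Psi_+\rangle,\qquad
l(t)=-\lim_{L\to\infty}\frac1N\ln\left(|G_+(t)|^2+|G_-(t)|^2\right).
\label{rate}
\eeq
Here $G_\pm(t)=Z_\pm(R+it)/Z_+(R)$. The Loschmidt echo of the symmetric superposition has the same rate function wherever one sector dominates. The thermodynamic limit is always taken first. Our first result is the following.

{\em Let $d\ge1$, $g>g_c$ and $T>0$ with $\cos mT\neq0$. For every sufficiently large $R$ the rate function exists on $[0,T]$. It is analytic there except for one cusp $t_n^*$ near each zero of $\cos mt$. As $R\to\infty$,}
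\beq
l(t)=A\,\big[\,1-|\cos mt|+o(1)\,\big],\qquad
t_n^*=\frac{\pi}{m}\Big(n+\frac12\Big)+o(1),
\label{main}
\eeq
{\em uniformly on $[0,T]$, where $A=e^{-mR+o(R)}>0$. At each cusp the slope of $l$ drops by $2mA\,[1+o(1)]$.}

The cusps are true singularities at finite $R$, where the energy density is non-zero. At each of them a line of Fisher zeroes of $Z_++Z_-$ cuts the line $\RE z=R$, and the postselected magnetization $(|G_+|^2-|G_-|^2)/(|G_+|^2+|G_-|^2)$ jumps between $+1$ and $-1$. The Fisher lines have the asymptotes ${\rm Im}\,z=(n+\frac12)\pi/m$, as in the chain \cite{HPK}. The shape (\ref{main}) does not depend on the dimension.

The mechanism is simple. A symmetry broken boundary state emits single quasiparticles at rest. Their exchange between the two boundaries contributes $\mp{\rm const}\times e^{-mz}$ to $f_\pm$. This term is known in field theory as the leading Casimir energy \cite{BPT}, and its real part changes sign periodically in $t$. The difficulty is to show that the thermodynamic limit exists and is analytic at complex $z$, and that nothing else competes with this term. We regard $R+it=R(1+it/R)$ as a small complex rotation of all couplings. We control that rotation throughout the paramagnetic phase with a correlation inequality of Ding, Song and Sun \cite{DSS} (Appendices \ref{A}--\ref{C}).

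The condition $g>g_c$ cannot be relaxed to any smaller threshold. In the ordered phase the two sectors are separated by an interface tension, and Appendix \ref{D} proves the following.

{\em Let $0<g<g_c$ and $\kappa=\int_g^{g_c}M(g')^2\,dg'/g'>0$. For every $T$, all large $R$ and then all large $L$,}
\beq
|G_-(t)|\le e^{-N\kappa/2}\,|G_+(t)|
\label{converse}
\eeq
{\em for all $t\in[0,T]$ outside a set of measure at most $4\pi(1+T^2)\ln2/(\kappa R)$.}

In the limit of strong postselection the reversed sector therefore dominates during half of each period for $g>g_c$, and during a vanishing fraction of the time for $g<g_c$. In this sense the dynamics locates the equilibrium critical point exactly, in every dimension.

Postselection can be replaced by a ramp that creates few excitations. Let $P$ be a cubic sublattice of odd spacing $a$. Let $H_\lambda$ be the Hamiltonian (\ref{H}) with the field on $P$ changed from $g$ to $\lambda g$. We now use open boundary conditions, on a box made of whole blocks of side $a$ centered on $P$. At $\lambda=0$ the spins on $P$ are conserved, and we call them pins. The lowest states $|\psi_\pm\rangle$ with all pins up or all pins down are degenerate ground states of $H_0$ with opposite, non-zero magnetization densities. Thus $H_0$ is a ferromagnet, while $H_1=H$ is the uniform paramagnet.

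Let $U$ be the evolution during the linear ramp of $\lambda$ from 0 to 1 in a time $\tau$. We insert $|\Psi_\pm\rangle=U|\psi_\pm\rangle$ in (\ref{rate}), which is the prescription of Ref.~\cite{HPK} for ramps. Appendices \ref{E} and \ref{F} prove the following.

{\em Let $d\ge1$ and $g>g_c$. There is a $\tau_0$ such that for each $\tau\ge\tau_0$, each $T$ and all $a\ge a_0(\tau,T)$ the rate function exists on $[0,T]$ and has at least $n(T)$ non-analytic points there. The number $n(T)$ does not depend on $a$ and satisfies}
\beq
\liminf_{T\to\infty}\frac{n(T)}{T}\ge\frac m\pi .
\label{count}
\eeq

These transitions lie on the real time axis, for unitary evolution from a ground state with nearest neighbor couplings that respect the Ising symmetry. They are forced by the gap. The dominant sector is selected by the sign of a function that contains no frequencies below $m$, and such a function has to oscillate \cite{EN}.

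In summary, dynamical phase transitions of the transverse field Ising model, and their link to the mass gap, do not depend on integrability or on one dimension. They occur for all final fields above the quantum critical point. Both of our protocols work at a small energy density. We make no claim about the uniform sudden quench without postselection, for which the numerical threshold in two dimensions differs from $g_c$ \cite{Hashizume}. Also left open are uniform initial fields other than zero, the point $g=g_c$, and whether (\ref{converse}) can be strengthened to analyticity of $l$.

\appendix

\section{Mixing in the paramagnetic phase}
\label{A}

We assume $g>g_c$, except in Appendix \ref{D}. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $g$ unless stated otherwise.

The Trotter formula with step $\delta$ turns matrix elements of $e^{-sH}$ into partition functions of a classical ferromagnet on $\Lambda\times\delta\mathbb Z$. A spatial bond $b$ has weight $e^{\delta J_b\sigma\sigma'}$ with $J_b=\frac12$. A time bond has weight 1 if its spins agree, and weight $e^{-2K}=\delta g/2$ if they differ (a jump). The limit $\delta\to0$ is taken first, in a fixed finite space-time volume, where correlation functions converge uniformly. All estimates hold for sufficiently small $\delta$, with constants independent of $\delta$.

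By a {\em model} we mean such a ferromagnet in which $\Lambda$ is a torus or a finite subset of $\mathbb Z^d$, the couplings satisfy $0\le J_b\le\frac12$, and arbitrary longitudinal fields are present. Infinite fields describe frozen spins. We use the Griffiths and FKG inequalities freely.

The function $\cC(0,s)$ is log-convex for $s\ge0$ and equals 1 at $s=0$. The Cauchy--Schwarz inequality gives $\cC(x,s)\le\cC(0,s)$. Together with Theorem 1.1 of Ref.~\cite{BG} this yields
\beq
\cC(x,s)\le\min\left\{e^{-m|s|},\;Ce^{-c(|x|+|s|)}\right\}.
\label{decay}
\eeq
Theorem 1.1 of Ref.~\cite{DSS} concerns any finite Ising ferromagnet, with an arbitrary field $\tilde h$ and a finite field $h\ge0$. It states that
\beq
\langle\sigma_o\rangle_{\tilde h+h}-\langle\sigma_o\rangle_{\tilde h-h}\le\langle\sigma_o\rangle_{h}-\langle\sigma_o\rangle_{-h}.
\label{dss}
\eeq
In particular, truncated correlations obey $0\le\langle\sigma_o;\sigma_u\rangle_{\tilde h}\le\langle\sigma_o\sigma_u\rangle_0$. Ref.~\cite{DSS} deduces strong spatial mixing for the classical model. We need a version that is uniform in $\delta$ and has the exact rate $m$.

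{\em Mixing.} Suppose that two models coincide in a space-time region $B$. Then they can be coupled so that
\beq
{\rm Prob}(\sigma_o\ne\sigma'_o)\le\varphi(r,q):=C(1+q)^de^{-mq}+Ce^{-cr}
\label{mix}
\eeq
whenever the box around $o$ of spatial radius $r$ and temporal radius $q$ lies in $B$. Parts of the box outside both models are ignored. On a torus we require $r\le L/3$. For $\Lambda\subset\mathbb Z^d$ one may take $r=\infty$.

To prove this, condition on the spins outside the box. They exert a field in $[-h_u,h_u]$ on each boundary site $u$, where $h_u\le d\delta/2$ unless $u$ is on the top or bottom face. By FKG the extreme values of $\langle\sigma_o\rangle$ occur for the fields $\pm h$. Pass from $-h$ to $h$ one site at a time. By (\ref{dss}) and Griffiths, each step raises $\langle\sigma_o\rangle$ by at most $2\tanh(h_u)\langle\sigma_o\sigma_u\rangle_0$, evaluated in the open box with full couplings. As $\delta\to0$ this correlation is at most $\cC(u-o)$. Summing (\ref{decay}) over the top and bottom faces gives the first term of $\varphi$. Integrating it over the sides gives the second.

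On $B$, both models lie stochastically between the two measures with extreme boundary fields on $B$. Couple each model monotonically to the upper measure. The probability of a disagreement at $o$ is then bounded by the difference of magnetizations just estimated. This proves (\ref{mix}).

{\em Gaps.} Consider a time independent model with ground state $\Omega(\sigma)>0$, energy $E_0$ and gap $\Delta$. The Markov kernel $\langle\sigma|e^{-q(H-E_0)}|\sigma'\rangle\,\Omega(\sigma')/\Omega(\sigma)$ is the law of the time slice $q$, given the slice 0. By (\ref{mix}) any two of its rows differ in total variation by at most $|\Lambda|\varphi(r,q-1)$. The kernel contracts the oscillation of a function by this factor, so
\beq
e^{-q\Delta}\le|\Lambda|\,\varphi(r,q-1).
\label{gap}
\eeq
For $\Lambda\subset\mathbb Z^d$, letting $q\to\infty$ gives $\Delta\ge m$. This includes the case in which some spins are frozen at all times.

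Without longitudinal fields, excitations that are even under the global spin flip have energy at least $2\Delta$. This is a standard consequence of the Lebowitz inequalities \cite{GJ}. For sets $X,Y$ of even size they give
\beq
0\le\langle\sigma_X;\sigma_Y\rangle\le\sum\langle\sigma_{X_1}\sigma_{Y_1}\rangle\langle\sigma_{X_2}\sigma_{Y_2}\rangle ,
\eeq
where the sum runs over splittings of $X$ and $Y$ into parts of odd size. If $X$ is at time 0 and $Y$ at time $s$, the right side is $O(e^{-2\Delta s})$. The vectors $\sigma_X\Omega$ span the even subspace, which proves the claim.

\section{Absence of zeroes at complex couplings}
\label{B}

That strong mixing implies analyticity is an insight of Dobrushin and Shlosman \cite{DS}. We give a direct proof that survives the limit $\delta\to0$.

Cut the time axis into intervals of length between 1 and 2. A {\em cell} is one site over one interval, and distances between cells are graph distances. The two end slices may be free or frozen. Let $V$ be a set of cells, freeze all other cells in a configuration $\eta$, and apply no further fields. Write $\mathbb E^\eta_V$ for the expectation in this model.

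If $B\subset V$ has at most $b$ cells, the number $n$ of jumps on bonds touching $B$ satisfies
\beq
\mathbb E_V^\eta\,2^n\le C(b).
\label{jumps}
\eeq
Indeed, given the spins outside $B$, the spatial bonds change probabilities by a bounded factor. Without them, the number of jumps on each time segment of $B$ is binomial with bounded mean, possibly conditioned on its parity. Either parity has probability bounded below, because the segments have length at least 1. This argument holds for every $g>0$, locally uniformly in $g$.

Now replace $g$ by $\zeta g$ and each coupling $J$ by $J+J'$, with complex $|\zeta-1|,|J'|\le\epsilon$. Let $\Phi_V(\eta)$ be the ratio of the perturbed to the unperturbed partition function, both formed from the bonds touching $V$. We claim that there is an $\epsilon>0$, independent of $V$, $\eta$, the real couplings and the system size (with $L$ large on a torus), such that:
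\begin{enumerate}
\item[(i)] $\Phi_V(\eta)$ has a logarithm that is analytic in the perturbation, and $|\ln\Phi_V(\eta)|\le|V|$.
\item[(ii)] $|\Phi_V(\eta)/\Phi_V(\eta')-1|\le\theta$ if $\eta$ and $\eta'$ differ in one cell.
\end{enumerate}
Here $\theta=1/(8b)$ and $b=(2r+1)^{d+1}$, with $r$ fixed below.

We use induction on $|V|$, starting from $\Phi_\emptyset=1$. For a non-empty $B\subset V$ with $|B|\le b$, put $W=V\setminus B$. Conditioning on the spins outside $W$ gives
\beq
\Phi_V(\eta)=\mathbb E^\eta_V\left[\rho_B\,\Phi_W\right].
\label{rec}
\eeq
Here $\rho_B$ is the product of the weight ratios of the bonds that touch $B$ but not $W$. It obeys $|\rho_B-1|\le(1+\epsilon)^ne^{Cb\epsilon}-1$. By (\ref{jumps}), once $r$ is fixed we can choose $\epsilon$ so that $\mathbb E^\eta_V|\rho_B-1|\le\theta/10$.

For (i), let $B$ be a single cell. By (ii) for $W$, Eq.~(\ref{rec}) equals one fixed value of $\Phi_W$ times an analytic factor within $\frac12$ of 1. The logarithm of that factor has modulus less than 1.

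For (ii), let $y\notin V$ be the cell in which $\eta$ and $\eta'$ differ. Let $B$ consist of the cells of $V$ within distance $r$ of $y$. If $B$ is empty, $\Phi_V$ does not depend on $y$. Otherwise $\Phi_W$ does not depend on $y$, and it depends on $B$ only through the shell $\Sigma\subset B$ at distance exactly $r$. Applying (ii) for $W$ one cell at a time gives
\beq
\Phi_W=\Phi_0\,[1+u(\sigma_\Sigma)],\qquad |u|\le(1+\theta)^b-1\le\tfrac14 ,
\eeq
with a constant $\Phi_0\neq0$. Let $\nu$ be the total variation distance between the laws of $\sigma_\Sigma$ for $\eta$ and for $\eta'$. Then (\ref{rec}) gives
\beq
|\Phi_V(\eta)-\Phi_V(\eta')|\le|\Phi_0|\Big(\frac\nu2+\frac\theta4\Big),\qquad |\Phi_V(\eta')|\ge\frac{|\Phi_0|}{2}.
\eeq
So (ii) follows if $\nu\le\theta/2$.

To bound $\nu$, couple the two real models by (\ref{mix}). Each spin adjacent to $\Sigma$ disagrees with probability at most $Ce^{-cr}$. At most $2b$ of these spins are attached to $\Sigma$ by time bonds. If those agree, the two conditional laws on $\Sigma$ differ in total variation by at most $C\delta$ times the number of disagreeing spatial neighbors. There are at most $Cb/\delta$ spatial neighbors. Hence $\nu\le Cb\,e^{-cr}$, which is less than $\theta/2$ for a large fixed $r$. This completes the induction.

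\section{Postselected return probability}
\label{C}

We will use the two-constants theorem in the following form. If a function is analytic and bounded by 1 in a domain, and bounded by $\epsilon'<1$ on a segment inside it, then it is bounded by $(\epsilon')^{c}$ on any given compact subset. The exponent $c>0$ depends only on the geometry.

{\em Thermodynamic limit.} Write $f_\pm^{L}=-N^{-1}\ln Z_\pm$. The function $Z_\pm(z)$ is the partition function of a slab of thickness $R$ with frozen end slices and all couplings multiplied by $z/R$. Comparison with $J=0$ gives $|f^L_\pm(R)|\le CR$ for $R\ge1$. By (i), $f_\pm^L$ is therefore analytic and bounded by $CR$ in the disc $|z-R|<\epsilon R$.

For real $z$ in this disc, raise the common coupling $J$ from 0 to $\frac12$. At $J=0$ the function $f^L_\pm$ is independent of $L$. By translation invariance, $\partial_Jf^L_\pm$ is a time integral of nearest neighbor correlations. By (\ref{mix}) these differ by at most $Ce^{-cL}$ between tori of sizes $L$ and $L'>L$. The two-constants theorem, in the variable $z/R$, now shows that $f_\pm$ exists and is analytic, with
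\beq
|f_\pm(z)-f^L_\pm(z)|\le CR\,e^{-cL}\qquad\text{for }|z-R|\le\epsilon R/2 .
\label{fs}
\eeq

{\em A torus of intermediate size.} We evaluate $f_\pm$ by choosing $L=\lceil R^2\rceil$ in (\ref{fs}). The error is then negligible compared with $e^{-2mR}$. On the other hand $N=e^{o(R)}$, so the torus is too small to hold more than one excitation with appreciable weight.

Let $\omega_j$ be the excitation energies of this torus and $p_j=|\langle j|{\Uparrow}\rangle|^2$, with eigenstates of definite parity under the spin flip. Then
\beq
Z_\pm(z)=p_0\,e^{-zE_0}\left[1+X_e(z)\pm X_o(z)\right],\qquad
X_{e,o}(z)=\sum_{\substack{j\neq0\\ {\rm even,\,odd}}}\frac{p_j}{p_0}\,e^{-\omega_jz}.
\label{spec}
\eeq

Let $s_0=\sqrt R$ and let $\phi\propto e^{-s_0H/2}|{\Uparrow}\rangle$ be normalized. The law $\phi(\sigma)^2$ is that of the middle slice of a slab of thickness $s_0$. By (\ref{mix}) its total variation distance from $\Omega(\sigma)^2$ is at most $N\varphi(L/3,s_0/2-1)$, which tends to zero. Thus $\langle\Omega|\phi\rangle\ge\sum_\sigma\min(\Omega^2,\phi^2)\to1$. In particular $X_e(s_0)+X_o(s_0)\le1$ for large $R$.

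Equation (\ref{gap}) with $q=R$ and $r=L/3$ gives $\Delta\ge m-o(1)$. Since even excitations cost at least $2\Delta$,
\beq
X_o(s)\le e^{-ms+o(R)},\qquad X_e(s)\le e^{-2ms+o(R)}\qquad\text{for } R/2\le s\le2R .
\label{upper}
\eeq

For a lower bound, start from the ground state of the torus. Make the couplings inside the time slices 0 and $s$ infinite. The correlation between the two slices becomes $(Z_+-Z_-)/(Z_++Z_-)$, and by Griffiths it can only have increased. Comparing the torus with $\mathbb Z^d$ by (\ref{mix}) and using (\ref{mass}), we find for the same $s$
\beq
X_o(s)\ge\frac{Z_+(s)-Z_-(s)}{Z_+(s)+Z_-(s)}\ge\cC(0,s)-Ce^{-cL}=e^{-ms+o(R)} .
\label{lower}
\eeq

Let $\langle\cdot\rangle_o$ be the average over odd levels with weights proportional to $p_je^{-\omega_jR}$. The bounds (\ref{upper}) and (\ref{lower}) at $s=R/2$, $R$ and $3R/2$ give $\langle e^{R|\omega-m|/2}\rangle_o\le e^{o(R)}$. By Jensen's inequality, for fixed $w_0>0$,
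\beq
1\le\big\langle e^{w_0|\omega-m|}\big\rangle_o\le\big(e^{o(R)}\big)^{2w_0/R}\longrightarrow1 .
\eeq
Hence $X_o(R+w)=X_o(R)\,[e^{-mw}+o(1)]$ uniformly for complex $|w|\le w_0$. Put $A=2X_o(R)/N=e^{-mR+o(R)}$. Expanding the logarithm of (\ref{spec}) and using (\ref{fs}) gives
\beq
f_\pm(R+w)=\frac{(R+w)E_0-\ln p_0}{N}\mp\frac A2\left[e^{-mw}+o(1)\right].
\label{fpm}
\eeq
The error terms are analytic in $w$, so their derivatives also tend to zero.

{\em Cusps and Fisher zeroes.} Let $D=f_--f_+$, so that $D(R+w)=A[e^{-mw}+o(1)]$. By (\ref{rate}),
\beq
l(t)=\RE(f_++f_-)(R+it)-|\RE D(R+it)|-2f_+(R).
\eeq
The function $\RE D(R+it)/A$ converges to $\cos mt$ together with its derivative. It therefore has exactly one zero near each zero of the cosine in $[0,T]$, this zero is simple, and there are no others. With (\ref{fpm}) this proves (\ref{main}) and the value of the slope discontinuity.

The zeroes of $Z_++Z_-$ are the points where $N(f^L_--f^L_+)$ is an odd multiple of $i\pi$. Since $D'\ne0$, Hurwitz's theorem shows that in the region considered they accumulate exactly on the curves $\RE D=0$. These curves cross $\RE z=R$ transversally at $R+it_n^*$.

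\section{Final Hamiltonian in the ferromagnetic phase}
\label{D}

Let $0<g<g_c$. We first bound the interface tension by the argument of Bricmont, Lebowitz and Pfister \cite{BLP}. Replace the periodic boundary conditions in both $Z_\pm(R)$ by plus boundary conditions on the sides. This changes $\ln Z_\pm$ by $O(RL^{d-1})$.

Let $\mu_i^\pm$ be the magnetizations in the two systems. Lebowitz's inequality \cite{Leb} compares a ferromagnet with a system in which some couplings or fields have reversed signs. It gives
\beq
\langle\sigma_i\sigma_j\rangle_+-\langle\sigma_i\sigma_j\rangle_-\ge|\mu^+_i\mu^-_j-\mu^-_i\mu^+_j|
=\mu_i^+\mu_j^+\left|\frac{\mu^-_j}{\mu^+_j}-\frac{\mu^-_i}{\mu^+_i}\right|.
\eeq
Sum this over the time bonds of one site. The ratio $\mu^-/\mu^+$ runs from 1 to $-1$, and $\mu^+\ge M$ in the limit $\delta\to0$. So the sum is at least $2M^2$. Summing over sites and using $\partial_K=-2g\partial_g$, we get $-g\partial_g\ln(Z_+/Z_-)\ge NM^2$. Since $Z_+\ge Z_-$ at $g_c$, integration gives, at fixed $R$,
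\beq
Z_-(R;g)\le e^{-N\kappa(g)+o(N)}\,Z_+(R;g).
\label{tension}
\eeq

Taking absolute values in the path integral gives $|Z_-(R+it;g)|\le Z_-(R;g')$ for $|t|\le T$, where $g'=g\sqrt{1+T^2/R^2}$. The derivative $g\partial_g\ln Z_+(R;g)$ is the mean number of jumps, which is at most $CNR$ by (\ref{jumps}). Applying (\ref{tension}) at $g'$ therefore gives
\beq
|Z_-(R+it)|\le e^{-N[\kappa(g')-CT^2/R]+o(N)}\,Z_+(R).
\label{minus}
\eeq

It remains to bound $|Z_+(R+it)|$ from below. The function $v(z)=N^{-1}\ln|e^{zE_0}Z_+(z)|$ is subharmonic and obeys $v(z)\le v(\RE z)\le0$ in the right half plane. On the real axis it is convex and decreasing. It is at least $-\ln2$ there, because $\Omega({\Uparrow})^2\ge2^{-N}$ by Griffiths. Poisson's inequality gives
\beq
\int_{-\infty}^\infty\frac{v(R)-v(R+it)}{\pi(1+t^2)}\,dt\le v(R)-v(R+1)\le\frac{\ln2}{R}.
\eeq
The integrand is non-negative. Hence $v(R)-v(R+it)\le\kappa/4$ on $[0,T]$ outside a set of measure $4\pi(1+T^2)\ln2/(\kappa R)$. Together with (\ref{minus}) this proves (\ref{converse}).

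\section{Ramping a single spin}
\label{E}

For any open system with pins, Griffiths' inequality shows that the partition function with free end slices is largest when the pins are aligned. Therefore $\psi_\pm$ are ground states of $H_0$. All magnetizations in $\psi_+$ are non-negative, and those of the pins equal 1.

In this appendix the system is an open cube with one pin at its center. Let $\Omega_\lambda$ be the positive, even ground state of $H_\lambda$. Then $\Omega_0=(\psi_++\psi_-)/\sqrt2$.

{\em The gap in the even sector.} Let $Y(\sigma|\eta)$ be the partition function of the other spins on the time interval $[-S,0]$. They are free at $-S$ and end in $\sigma$, and the pin follows the trajectory $\eta$. Interpolate linearly between the field due to $\eta$ and that due to the constant trajectory $+$. By (\ref{mix}) the derivative of $\ln[Y(\sigma|\cdot)/Y(\sigma'|\cdot)]$ along this interpolation is bounded by $C\int_0^\infty\varphi(\infty,s)\,ds<\infty$. Thus
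\beq
\frac{Y(\sigma|\eta)}{Y(\sigma|+)}\le C\,\frac{Y(\sigma'|\eta)}{Y(\sigma'|+)}\qquad\text{for all }\sigma,\sigma',\eta .
\eeq
Sum over the trajectories ending in $+$, with their jump weights, and let $S\to\infty$. Symmetry and normalization then give $c\le\Omega_\lambda/\Omega_0\le C$. This is uniform in $\lambda\in[0,1]$ and in the size of the cube.

The gap in the even sector is the minimum, over even non-constant functions $F$, of
\beq
\frac{1}{{\rm Var}_{\Omega_\lambda^2}F}\sum_x\frac{g_x}{4}\sum_\sigma\Omega_\lambda(\sigma)\,\Omega_\lambda(\sigma^{(x)})\left[F(\sigma)-F(\sigma^{(x)})\right]^2 .
\eeq
Here $g_x$ is the field at $x$, and $\sigma^{(x)}$ is $\sigma$ with the spin at $x$ flipped. Drop the term of the pin and replace $\Omega_\lambda$ by $\Omega_0$. This shows that the gap is at least $c$ times its value at $\lambda=0$. That value is the gap with the pin frozen, which is at least $m$ by (\ref{gap}).

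{\em The return amplitudes.} For a linear ramp the error in the adiabatic theorem is at most $C/\tau$, where $C$ depends only on the gap and on $\|\partial_\lambda H_\lambda\|=g/2$ \cite{JRS}. We can therefore fix $\tau_0$, independently of the size of the cube, so that $|\langle\Omega_1|U|\Omega_0\rangle|^2\ge\frac34$ for $\tau\ge\tau_0$.

Let $E_0$ be the ground state energy of $H_1$. Splitting $\psi_\pm$ into even and odd parts gives
\beq
\chi_\pm(t):=e^{iE_0t}G_\pm(t)=\tfrac12\left[\chi_e(t)\pm\chi_o(t)\right].
\eeq
Both $\chi_e$ and $\chi_o$ are averages of $e^{-i\omega t}$ over probability measures. The measure for $\chi_e$ lives on $\omega\ge0$ and has mass at least $\frac34$ at $\omega=0$. The measure for $\chi_o$ lives on $\omega\ge m$, by (\ref{gap}). Thus $|\chi_e|\ge\frac12$, and $1/\chi_e$ can be expanded in a geometric series. It follows that
\beq
\varrho(t)=\frac{\chi_o}{\chi_e}=\frac{\chi_+-\chi_-}{\chi_++\chi_-}
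\label{rho}
\eeq
contains only frequencies $\omega\ge m$, with $|\varrho|\le2$ and $\varrho(0)=1$. Moreover $\max|\chi_\pm|\ge\frac14$, and $|\chi_+|-|\chi_-|$ has the sign of $\RE\varrho$.

\section{Ramping a sublattice}
\label{F}

We now show that the pins contribute almost independently, by a polymer expansion that converges at any fixed real time. It combines inclusion--exclusion, used in Ref.~\cite{McDonough} for bounds that decay exponentially in volume, with analytic continuation, used in Ref.~\cite{WA} for local observables. Constants may now depend on $\tau$ and $T$, but not on $a$ or $L$.

{\em Complex ramps.} Consider a system with $k$ pins and any subset of the bonds. Let $E$ be the ground state energy of its $H_0$. Put $\lambda(u)=\min(u,1,3-u)$ and solve
\beq
\partial_u\phi=-z_j\,(H_{\lambda(u)}-E)\,\phi\quad\text{for }j-1\le u\le j,\quad j=1,2,3,\qquad\phi(0)=\psi_+ .
\eeq
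Define
\beq
\cG(z_1,z_2,z_3)=\frac{\langle\psi_\pm|\phi(3)\rangle}{O_\pm},\qquad
O_+=1,\qquad O_-=\langle\psi_-|\prod_{{\rm pins}\ x}\sigma^x_x\,|\psi_+\rangle>0 .
\eeq
We suppress the sign on $\cG$. The physical amplitude is $G_\pm(t)=e^{-iEt}\,O_\pm\,\cG(i\tau,it,-i\tau)$.

{\em The overlap.} Let $F(\alpha,\beta)$ be the logarithm of the partition function of the unpinned spins on $[-S,S]$, with free ends. The pins are replaced by the number $\alpha$ at negative times and by $\beta$ at positive times. Then $\ln O_-$ is the limit of $F(1,-1)-F(1,1)$ as $S\to\infty$. Since $F(-\alpha,-\beta)=F(\alpha,\beta)$,
\beq
-\ln O_-=\lim_{S\to\infty}\frac12\int_{-1}^1\!\!\int_{-1}^1\partial_\alpha\partial_\beta F\;d\alpha\,d\beta .
\label{overlap}
\eeq
The integrand is $\frac14$ times a sum of truncated correlations between neighbors of pins, one integrated over negative and the other over positive times. These decay exponentially by (\ref{decay}) and (\ref{dss}). Hence $O_-\ge e^{-Ck}$. Each correlation depends exponentially weakly on distant parts of the system, by (\ref{mix}). So for the full system $k^{-1}\ln O_-$ converges as $L\to\infty$. As $a\to\infty$ this limit tends to the limit of $\ln O_-$ for one pin in a growing cube.

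{\em A bound at complex times.} The commutator expansion gives $\|e^{yH_\lambda}\sigma_x^xe^{-yH_\lambda}\|\le C$ for $|y|\le y_0$, with $y_0>0$ independent of the system \cite{Robinson}. Put $y(u)=y_0(1-u/3)$ and $\tilde\phi=e^{y(u)(H_{\lambda(u)}-E)}\phi$. Then $\tilde\phi(0)=\psi_+$, $\tilde\phi(3)=\phi(3)$, and
\beq
\partial_u\tilde\phi=-\Big(z_j+\frac{y_0}3\Big)(H_\lambda-E)\,\tilde\phi+\int_0^{y(u)}\!dy\;e^{yH_\lambda}\,(\partial_uH_\lambda)\,e^{-yH_\lambda}\,\tilde\phi .
\eeq
The operator in the last term has norm at most $Ck$, and $H_\lambda-E\ge-gk/2$. Hence $\partial_u\|\tilde\phi\|^2\le Ck\|\tilde\phi\|^2$, and
\beq
|\cG|\le C^k\qquad\text{for bounded $z_j$ with }\RE z_j\ge-y_0/3 .
\label{strip}
\eeq

{\em A bound at complex couplings.} Now take real $z_j\in[1,2]$. Then $\cG$ is the limit as $S\to\infty$ of a ratio $\cG_S$ of two path integrals. Both contain a time window of length $z_1+z_2+z_3$, with a further time $S$ on each side. The pins are frozen to $+$ before the window and to $\pm$ after it, and the other spins have free ends. In the numerator the pins may jump inside the window. In the denominator they stay $+$ until its end.

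Multiply all couplings by $\xi$, in a fixed small complex neighborhood of $[0,1]$. Apply Appendix \ref{B}, with $V$ the cells of the unpinned spins. The denominator does not vanish, by (i). A trajectory of the pins in the numerator differs from that in the denominator in at most $Ck$ cells. This changes the real partition function by a factor at most $C^k$, and the same holds for $\Phi_V$ by (ii). The total jump weight of the trajectories is also at most $C^k$. So $\cG_S$ is analytic in $\xi$, and
\beq
|\cG_S|\le C^k\qquad\text{uniformly in }S .
\label{xi}
\eeq

{\em Polymer expansion.} Call the cube of radius $a/4$ around a pin its core. Assign every bond that is not inside a core to a block containing one of its endpoints, by a translation invariant rule. Identify blocks with their pins, and call two blocks adjacent if they touch, corners included.

For $I\subset\gamma\subset P$, let $\cG_\gamma(I)$ be the amplitude of the system that consists of the cores in $\gamma$ and the bonds assigned to $I$. Set
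\beq
W(\gamma)=\sum_{I\subset\gamma}(-1)^{|\gamma\setminus I|}\,\cG_\gamma(I).
\eeq
The amplitude factorizes over disconnected systems. A core whose block is not in $I$ is disconnected from everything else, and non-adjacent blocks share no spins. M\"obius inversion therefore gives, for the full system,
\beq
\cG=\sum_{I\subset P}\cG_0^{\,|P\setminus I|}\prod_{\text{components }\gamma\text{ of }I}W(\gamma),
\label{polymer}
\eeq
where $\cG_0$ is the amplitude of one core. We claim that
\beq
|W(\gamma)|\le\left(Ce^{-ca}\right)^{|\gamma|}.
\label{weight}
\eeq

First let $z_j\in[1,2]$ and keep $S$ finite. Expand in the individual couplings around zero. If a set of bonds has a connected component without a pin, that component cancels between the numerator and denominator of $\cG_S$. So in every monomial that occurs, each bond is connected to a pin by bonds of the monomial.

The alternating sum keeps only monomials with a non-core bond from every block of $\gamma$. Such a bond has an endpoint farther than $a/4$ from all pins. From there starts a path of $\lfloor a/4\rfloor$ bonds of the monomial, lying in that block and its neighbors. Each bond is counted in this way for at most $3^d$ blocks. Hence $W(\gamma)$ vanishes at $\xi=0$ to order at least $\lfloor a/4\rfloor|\gamma|/3^d$.

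Map the neighborhood of $[0,1]$ conformally to the unit disc, fixing 0. The Schwarz lemma and (\ref{xi}) give (\ref{weight}) at $\xi=1$, and we let $S\to\infty$. Now use (\ref{strip}) and apply the two-constants theorem to $z_1$, $z_2$ and $z_3$ in turn. This extends (\ref{weight}), with a smaller $c$, to $(i\tau,it,-i\tau)$ for $t$ in a complex neighborhood of $[0,T]$.

{\em Critical times.} For $z_j\in[1,2]$ the amplitude $\cG_0$ is an expectation in the model of its denominator. The observable is a bounded mixture of exponentials of time integrals of the spins next to the pin. By (\ref{mix}) it converges as $a\to\infty$. By (\ref{strip}) and Vitali's theorem it converges at the physical arguments as well. Together with (\ref{overlap}) this shows that the functions $|\chi_\pm|$ and $\varrho$ of one core converge locally uniformly in $t$. From now on these symbols denote the limits, which keep the properties listed after (\ref{rho}).

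Let $\mathcal U_\pm$ be the set of times in $[0,T]$ at which $|\chi_\pm|>\frac18$. Near such times (\ref{polymer}) is $\cG_0^{|P|}$ times the partition function of a hard-core gas of connected sets. Its weights $W(\gamma)/\cG_0^{|\gamma|}$ are analytic in $t$, translation invariant away from the boundary, and bounded by $\epsilon_a^{|\gamma|}$ with $\epsilon_a=Ce^{-ca}$. For small $\epsilon_a$ the logarithm per block of such a partition function has an analytic thermodynamic limit of size $O(\epsilon_a)$ \cite{KP}. Hence on $\mathcal U_\pm$ the limit
\beq
u_\pm(t)=\lim_{L\to\infty}\frac{\ln|G_\pm(t)|}{|P|}
\eeq
exists and is real analytic. It tends uniformly to $\ln|\chi_\pm(t)|$ as $a\to\infty$.

Outside $\mathcal U_\pm$, Eqs.~(\ref{polymer}) and (\ref{weight}) give $|\cG|\le(|\cG_0|+Ce^{-ca})^{|P|}$. That sector is then bounded by $[\frac18+o(1)]^{|P|}$ and is negligible, because $\max|\chi_\pm|\ge\frac14$. So for large $a$ the rate function $l=-2a^{-d}\max u_\pm$ exists on all of $[0,T]$.

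Suppose that $\RE\varrho(t')>0>\RE\varrho(t'')$ with $t'<t''\le T$. For large $a$ the sector $+$ strictly dominates at $t'$ and the sector $-$ at $t''$. Let $t^*$ be the infimum of the times after $t'$ at which the sector $-$ strictly dominates. Strict dominance is an open condition, so neither sector strictly dominates at $t^*$. Thus $t^*\in\mathcal U_+\cap\mathcal U_-$. Just to the left of $t^*$, $l$ equals the analytic function $-2a^{-d}u_+$. It differs from that function at points arbitrarily close on the right. Therefore $l$ is non-analytic at $t^*$. The opposite order of signs is treated in the same way.

We may thus take for $n(T)$ the number of sign changes of $\RE\varrho$ in $(0,T)$. This is finite because $\varrho$ is analytic. The function $\RE\varrho$ is real, bounded and not identically zero, and its Fourier transform vanishes on $(-m,m)$. By the theorem of Logan and of Eremenko and Novikov \cite{EN}, the sign changes of any such function on the positive axis have lower density at least $m/\pi$. This proves (\ref{count}).

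\end{document}
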